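\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand\fpr{\hfill$\Box$\null}
\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cD{\mathcal{D}}
\newcommand\PK{\mathcal{P}_{\mathcal{K}}}
\newcommand\Hint{H_{\rm int}}
\newcommand\Hinf{\mathcal{H}_{\rm inf}}
\newcommand\Sinf{S_{\rm inf}}
\newcommand\Smat{S^{\rm mat}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{A short proof of the Markov approximation\\ for the Pauli-Fierz operator\\
(energy conservation and pull-through formula)}
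\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Amour and Nourrigat have shown that the reduced dynamics of an electron, coupled with
strength $g$ to the quantized electromagnetic field and starting in the photon vacuum, is
approximated by a Markov semigroup. In the dipole approximation the error is $O(g)$,
uniformly in time. We give a short self-contained proof of this theorem, with the same
hypotheses, the same semigroup and the same bounds. The main point is that conservation
of the total energy keeps the state within $O(g)$ of being an eigenvector of the free
Hamiltonian, at all times. This disposes at once of the continuous spectrum of the
electron and of the oscillating terms. What remains is one application of the
pull-through formula. Their two estimates on the Rabi cycle follow in a few lines.
\end{abstract}

\tableofcontents

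\parindent=0pt
\parskip 5pt

\section{Introduction and results.}

We study an electron bound by a potential and weakly coupled to the quantized
electromagnetic field. If it starts at an excited level with no photon present, it is
expected to descend to the ground level by a Markov process, with the rates discussed by
Bethe and Salpeter \cite{BS}. Amour and Nourrigat \cite{AN22} proved this for the
Pauli-Fierz Hamiltonian without its quadratic terms. In the dipole approximation, their
error bound does not depend on time.

The purpose of this article is to give a short proof of their theorem (Theorem 1.4 of
\cite{AN22}, made precise in Section 1.6 there). No result of \cite{AN22} is used.

\subsection{The simplified Pauli-Fierz Hamiltonian.}

The Hilbert space is $\cH_{\rm tot}=\cH_{\rm ph}\otimes L^2(\R^3)$, where $\cH_{\rm ph}$
is the symmetric Fock space over the transverse vector fields in $L^2(\R^3,\mathbb{C}^3)$.
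We write $\Psi_0$ for the vacuum, $a(k)$ for the annihilation operators and
$H_{\rm ph}=\int |k|\,a^{\star}(k)a(k)\,dk$. An operator on one factor is identified with
its extension to $\cH_{\rm tot}$. Scalar products are antilinear in the first variable,
and include the sum over the three components of vector quantities.

{\bf Matter Hamiltonian.}
Let $h=-\Delta+V$, where $V$ is real, smooth, bounded with all its derivatives, and tends
to $0$ at infinity. Fix $E_0<0$ outside the spectrum of $h$. The spectrum below $E_0$,
supposed nonempty, is a finite set $\Sinf=\{\mu_0<\dots<\mu_n\}$ of eigenvalues of finite
multiplicity. It is classical that $\mu_0$ is simple \cite[Section XIII.12]{RS} and that
the eigenfunctions belong to $\mathcal S(\R^3)$ \cite{Ag}. For $\mu\in\Sinf$, let
$\cH_\mu$ be the eigenspace and $\Pi(\mu)$ the orthogonal projection on it. We set
$P=\sum_\mu\Pi(\mu)$ and $\Hinf={\rm Ran}\,P$, and $u_0$ is a unit vector of $\cH_{\mu_0}$.

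{\bf Interaction.}
Let $\phi\in\mathcal S(\R)$ be real, with $\phi(0)=0$. For $j=1,2,3$, set
$D_j=-i\partial_{x_j}$ and $f_j(k)=|k|^{-1/2}\phi(|k|)\,\pi_{k^\perp}e_j$, where
$\pi_{k^\perp}$ is the projection on the plane orthogonal to $k$. The form factor is either
\be\label{stand} E(k)=\sum_j f_j(k)\,e^{-ik\cdot x}D_j \ee
or, in the dipole approximation,
\be\label{dipol} E(k)=\sum_j f_j(k)\,D_j. \ee
Let $H_0=H_{\rm ph}+h$, and let $\cD=D(H_{\rm ph})\cap D(h)$ be its domain, with the graph
norm. The Hamiltonian is $H=H_0+g\Hint$, where, for $\chi,\psi\in\cD$,
\be\label{Hint}
\la\chi,\Hint\psi\ra=\int_{\R^3}\big(\la a(k)\chi,E(k)\psi\ra+\la E(k)\chi,a(k)\psi\ra\big)\,dk .
\ee
Throughout, $g>0$ is small. The constants $C$ depend only on $V$, $E_0$ and $\phi$ (and on
the constant $\gamma$ below). We need the following standard facts, whose proofs are
recalled in Appendix A.

\begin{prop}\label{standard}
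i) The operator $H$ is self-adjoint on $\cD$ and, for $\psi\in\cD$ and $t\in\R$,
\be\label{basic}
\|\Hint\psi\|+\|e^{itH}\psi\|_{\cD}\le C\|\psi\|_{\cD},\qquad
\|(e^{itH}-e^{itH_0})\psi\|\le Cg|t|\,\|\psi\|_{\cD}.
\ee
ii) (Pull-through formula.) If $u\in\Hinf$ and $\psi_t=e^{-itH}(\Psi_0\otimes u)$ then,
for almost all $k$,
\be\label{pull}
a(k)\psi_t=-ig\int_0^t e^{-ir|k|}\,e^{-irH}E(k)\,e^{irH}\psi_t\,dr .
\ee
\end{prop}

\subsection{Statement of the main result.}

The reduced evolution of a bounded operator $X$ on $L^2(\R^3)$ is defined by
$$\la v,(\Smat(t,g)X)u\ra=\la e^{-itH}(\Psi_0\otimes v),\,X\,e^{-itH}(\Psi_0\otimes u)\ra .$$

\begin{defi}
For $Z$ bounded on $L^2(\R^3)$, set $\PK Z=\sum_{\mu\in\Sinf}\Pi(\mu)Z\Pi(\mu)$. The range
$\cK$ of $\PK$ is a finite dimensional $C^{\star}$-algebra with unit $P$. A semigroup on
$\cK$ is called Markov if it fixes $P$, preserves positivity, and is a contraction on the
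self-adjoint elements.
\end{defi}

{\bf Hypothesis (FGR).} For some $\gamma>0$, every $\lambda\in\Sinf\setminus\{\mu_0\}$ and
every $u\in\cH_\lambda$,
$$\sum_{\mu\in\Sinf,\ \mu<\lambda}\ \int_{|k|=\lambda-\mu}\|\Pi(\mu)E(k)u\|^2\,d\sigma(k)\ \ge\ \gamma\|u\|^2 ,$$
where $d\sigma$ is the surface measure.

\begin{theo}[\cite{AN22}]\label{main}
Assume (FGR), and let $G$ be the Markov semigroup defined in (\ref{defL}) below. The
following estimates hold for all $X\in\cK$, all $t>0$ and all sufficiently small $g>0$.

i) With the form factor (\ref{stand}),
$$\|\PK(\Smat(t,g)X)-G(g^2t)X\|\le Cg(1+t^2)\|X\| .$$
ii) With the form factor (\ref{dipol}),
$$\|\PK(\Smat(t,g)X)-G(g^2t)X\|\le Cg\|X\| .$$
\end{theo}

Theorem \ref{main} is proved in Section 4. Point i) is a short time estimate and turns out
to be elementary. The substance lies in Point ii). When $X$ is the projection on an
eigenvector, the theorem describes the transition probabilities.

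\subsection{The semigroup and the Rabi cycle.}

Let $\kappa(k)=|k|^{-1/2}(1+|k|)^{-2}$, which is square integrable. Since $\Hinf$ is a
finite dimensional subspace of $\mathcal S(\R^3)$, we have, for $X\in\cK$,
\be\label{kappa}
\|[E(k),X]\|_{L^2\to D(h)}\le C\kappa(k)\|X\|,\qquad
\|E(k)\|_{D(h)\to L^2}+\|E(k)^{\star}\|_{D(h)\to L^2}\le C\kappa(k).
\ee
For $X=X^{\star}\in\cK$ and $r\ge0$, we may therefore define an operator on $L^2(\R^3)$, of
norm at most $C\|X\|$, by
\be\label{Lambda}
\Lambda(r)X=\int_{\R^3}e^{ir|k|}\,e^{-irh}E(k)^{\star}e^{irh}\,[E(k),X]\,dk\ +\ \text{adjoint}.
\ee
We extend $\Lambda(r)$ to $\cK$ by complex linearity, and set
\be\label{defL}
\cL X=\int_0^\infty\PK(\Lambda(r)X)\,dr,\qquad G(\tau)=e^{-\tau\cL}.
\ee
The integral converges by Lemma \ref{decay}. This is the semigroup of \cite{AN22}, where
$\int_0^te^{i\omega r}\Lambda(r)\,dr$ is denoted by $L^\omega(t)$. All the maps considered
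commute with taking adjoints, so {\it in the proofs we may and do suppose that $X$ is
self-adjoint}.

\begin{theo}\label{semigroup}
For both form factors, the following holds.

i) The semigroup $G$ is Markov.

ii) Under (FGR), we have $\|G(\tau)X-\la u_0,Xu_0\ra P\|\le Ce^{-\pi\gamma\tau}\|X\|$ for
$X\in\cK$ and $\tau\ge0$.
\end{theo}

Theorem \ref{semigroup} is proved in Section 3. The next result, which contains Theorems
1.6 and 1.7 of \cite{AN22}, is a by-product. It is proved in Section 5 and is not needed
for Theorem \ref{main}.

\begin{theo}\label{rabi}
Let $u\in\cH_\lambda$ and $v\in\cH_\mu$ be unit vectors, with $\omega=\mu-\lambda\ne0$. For
$X\in\cK$, set $F(t)=\la v,(\Smat(t,g)X)u\ra$ and $\ell(r)=\la v,(\Lambda(r)X)u\ra$. Then, for
both form factors and all $t>0$,
\begin{align*}
\Big|F(t)+\frac{g^2}{i\omega}\int_0^\infty(e^{i\omega t}-e^{i\omega r})\,\ell(r)\,dr\Big|
&\le C\big(g^3t^3+g^2(1+t)^{-3}\big)\|X\|,\\
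|F(t+2\pi/|\omega|)-F(t)|&\le C\big(g^3(1+t^2)+g^2(1+t)^{-3}\big)\|X\|.
\end{align*}
\end{theo}

\subsection{Method and earlier works.}

The proof in \cite{AN22} starts from a second order Dyson expansion. It leads to an
equation in which the generator acts on $\Smat(t,g)X$. This operator is not in $\cK$ and
has components in the continuous spectrum of $h$. One then has to bound two remainders in
a scale of Sobolev spaces, to extend the generator beyond $\cK$, and to estimate five
further terms in order to return to $\cK$.

Here the generator acts only on elements of $\cK$, and the result is evaluated in the true
state $\psi_t$. By conservation of energy, this state cannot distinguish a bounded matter
observable $Z$ from $\PK Z$, up to $O(g)$ (Lemma \ref{energy}). This one lemma removes the
continuous spectrum and the oscillating terms, and it controls the part of $X$ that does
not decay. No regularity beyond $\cD$ is needed. For the semigroup, the product formula
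and a Lyapunov function replace the Hille-Yosida argument and the inductions of \cite{AN22}.

Several ingredients are borrowed. The master equation (Proposition \ref{master}) is
derived by the scheme of an earlier article of Amour and Nourrigat \cite{AN21}, which left
the approximation by a semigroup open. We apply it to vectors, in weak form. The idea of
substituting the radiated field in the Heisenberg equation is classical in quantum optics
\cite{AKE}; see \cite{NR} for related error bounds. Conservation of energy is used in
\cite[Section 4.4]{AN22} for the initial state $\Psi_0\otimes u_0$, and it underlies a
commutator bound in Section 4.3 there. Lemma \ref{energy} extends that argument to all
levels and all bounded observables. The formula for $\cL$ in Proposition \ref{lindblad}
and the final use of Duhamel's principle are also in \cite{AN22}.

The weak coupling limit for bounded $g^2t$ goes back to Davies \cite{Da}. For finite
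dimensional systems in a thermal bath, bounds uniform in time are obtained by resonance
theory in \cite{Me}, and from the Redfield equation in \cite{IM,PC}. These three works do
not cover a particle with continuous spectrum and unbounded coupling.

\section{Decay for large times.}

\begin{lemm}\label{decay}
Let $u,v\in\Hinf$ be unit vectors and let $B$ be bounded on $L^2(\R^3)$. For $r\in\R$,
\begin{align}
\Big|\int_{\R^3}e^{-ir|k|}\la E(k)v,BE(k)u\ra\,dk\Big|&\le C(1+|r|)^{-4}\|B\|,\label{dec1}\\
\Big|\int_{\R^3}e^{-ir|k|}f_j(k)\cdot f_l(k)\,dk\Big|&\le C(1+|r|)^{-4}.\label{dec2}
\end{align}
Consequently $\|P(\Lambda(r)X)P\|\le C(1+r)^{-4}\|X\|$ for $X\in\cK$ and $r\ge0$. With the
form factor (\ref{dipol}), the same bound holds for $\|\Lambda(r)X\|$.
\end{lemm}

{\it Proof.} In polar coordinates, both integrals have the form
$\int_0^\infty e^{-ir\rho}\rho\,\phi(\rho)^2b(\rho)\,d\rho$. In (\ref{dec2}), $b$ is
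constant. In (\ref{dec1}), $b$ and its first four derivatives are bounded by $C\|B\|$,
because derivatives in $\rho$ only produce powers of $x$ and $u,v\in\mathcal S(\R^3)$. The
function $\rho\,\phi^2b$ vanishes at $0$ together with its first two derivatives, so four
integrations by parts give both bounds.

After expanding the commutator in (\ref{Lambda}), a matrix element of $\Lambda(r)X$ on
$\Hinf$ is a sum of four integrals of the type (\ref{dec1}), with $B=e^{\pm irh}$ or
$B=Xe^{\pm irh}$. In the case (\ref{dipol}), the variable $k$ enters (\ref{Lambda}) only
through the integrals (\ref{dec2}), which multiply the operators
$e^{-irh}D_je^{irh}[D_l,X]$, of norm at most $C\|X\|$. \fpr

\section{Structure of the semigroup.}

\subsection{Explicit form of the generator.}

For $X\in\cK$, define $J(X)\in\cK$ by setting, for $\lambda\in\Sinf$ and $u,v\in\cH_\lambda$,
\be\label{defJ}
\la v,J(X)u\ra=2\pi\sum_{\mu<\lambda}\int_{|k|=\lambda-\mu}\la\Pi(\mu)E(k)v,\,X\,\Pi(\mu)E(k)u\ra\,d\sigma(k).
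\ee
The map $J$ preserves positivity.

\begin{prop}\label{lindblad}
There is $A\in\cK$ such that $A+A^{\star}=J(P)$ and $\cL X=A^{\star}X+XA-J(X)$ for all $X\in\cK$.
\end{prop}

{\it Proof.} For $u,v\in\cH_\lambda$, and for $B=I$ or $B=X$, set
\begin{align*}
\la v,Au\ra&=\int_0^\infty\!\!\int_{\R^3}\la E(k)v,\,e^{-ir(h+|k|-\lambda)}E(k)u\ra\,dk\,dr,\\
\Phi_B(r)&=\int_{\R^3}\la E(k)u,\,Be^{-ir(h+|k|-\lambda)}E(k)u\ra\,dk .
\end{align*}
By (\ref{dec1}), $A$ is well defined and $\Phi_B\in L^1(\R)$. Since $B$ is self-adjoint and
commutes with $h$, we have $\Phi_B(-r)=\overline{\Phi_B(r)}$. Expanding the commutator in
(\ref{Lambda}) then gives
$$\la u,(\cL X)u\ra=2\re\la Xu,Au\ra-\int_\R\Phi_X(r)\,dr,\qquad
2\re\la u,Au\ra=\int_\R\Phi_I(r)\,dr .$$
By the spectral theorem, $\Phi_B(r)=\int e^{-iry}\,dm(y)$ for a finite measure $m$. As
$\Phi_B$ is integrable, $m$ has a continuous density $w$, and $\int_\R\Phi_B=2\pi w(0)$. Only
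$\Hinf$ contributes to $m$ on the interval $y<E_0-\lambda$, which contains $0$. On this
interval,
$$w(y)=\sum_{\mu\in\Sinf}\int_{|k|=\lambda-\mu+y}\la\Pi(\mu)E(k)u,\,B\,\Pi(\mu)E(k)u\ra\,d\sigma(k),$$
where the terms with $\lambda-\mu+y\le0$ are zero; note that the right hand side is
continuous in $y$. Hence $\int_\R\Phi_B=\la u,J(PB)u\ra$. \fpr

\subsection{Proof of Theorem \ref{semigroup}.}

{\it Point i).} By Proposition \ref{lindblad}, $\cL P=0$, so $G(\tau)P=P$. The maps
$X\mapsto e^{-\tau A^{\star}}Xe^{-\tau A}$ and $e^{\tau J}$ preserve positivity, hence so does
$G(\tau)$, by the Lie product formula. Applying $G(\tau)$ to $-\|X\|P\le X\le\|X\|P$ gives
the contraction property.

{\it Point ii).} Let $N=\sum_{j=1}^n2^j\,\Pi(\mu_j)$. It commutes with $A$, so
$\cL N=NJ(P)-J(N)$. This vanishes on $\cH_{\mu_0}$, as does $N$. If $u\in\cH_{\mu_j}$ with
$j\ge1$, only lower levels occur in (\ref{defJ}), and therefore, by (FGR),
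$$\la u,(\cL N)u\ra\ge(2^j-2^{j-1})\la u,J(P)u\ra\ge\pi\gamma\,\la u,Nu\ra .$$
Thus $\cL N\ge\pi\gamma N$. Since $G(\tau)$ preserves positivity, $e^{\pi\gamma\tau}G(\tau)N$
is nonincreasing, and $G(\tau)N\le e^{-\pi\gamma\tau}N$. Because $\mu_0$ is simple,
$X'=X-\la u_0,Xu_0\ra P$ vanishes on $\cH_{\mu_0}$, so that $-\|X\|N\le X'\le\|X\|N$. It
remains to apply $G(\tau)$ to these inequalities. \fpr

\section{Markov approximation.}

For a unit vector $u\in\Hinf$ and a bounded operator $Z$ on $L^2(\R^3)$, we write
$$\psi_t=e^{-itH}(\Psi_0\otimes u),\qquad \la Z\ra_t=\la\psi_t,Z\psi_t\ra=\la u,(\Smat(t,g)Z)u\ra .$$
By (\ref{basic}), $\|\psi_t\|_{\cD}\le C$ for all $t$.

\subsection{Conservation of energy.}

\begin{lemm}\label{energy}
If $u\in\cH_\lambda$ with $\lambda\in\Sinf$, then, for all $t$ and all bounded $Z$,
$$|\la Z\ra_t-\la\PK Z\ra_t|\le Cg\|Z\| .$$
\end{lemm}

{\it Proof.} Since $(H-\lambda)\psi_0=g\Hint\psi_0$, the vector
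$$\eta=(H_0-\lambda)\psi_t=g\,e^{-itH}\Hint\psi_0-g\,\Hint\psi_t$$
satisfies $\|\eta\|\le Cg$. The projection $I-P$ commutes with $H_0$, and $H_0\ge E_0>\lambda$
on its range. Hence $\|(I-P)\psi_t\|\le Cg$, and we may replace $Z$ by $PZP$. Now $PZP-\PK Z$
is the finite sum of the operators $Z'=\Pi(\mu)Z\Pi(\nu)$ with $\mu\ne\nu$. Each satisfies
$[H_0,Z']=(\mu-\nu)Z'$, so
$$|\mu-\nu|\,|\la Z'\ra_t|=|\la\eta,Z'\psi_t\ra-\la\psi_t,Z'\eta\ra|\le Cg\|Z\| .$$
\fpr

\subsection{Master equation.}

\begin{prop}\label{master}
For $X=X^{\star}\in\cK$ and $t\ge0$,
$$\frac{d}{dt}\la X\ra_t=-g^2\int_0^t\la\Lambda(r)X\ra_t\,dr+R(t),$$
where $|R(t)|\le Cg^3t^2\|X\|$ for both form factors, and $|R(t)|\le Cg^3\|X\|$ for the form
factor (\ref{dipol}).
\end{prop}

{\it Proof.} The operator $X$ preserves $\cD$ and commutes with $H_0$ and with $a(k)$. By
(\ref{Hint}),
$$\frac{d}{dt}\la X\ra_t=2g\im\la X\psi_t,\Hint\psi_t\ra
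=2g\im\int_{\R^3}\la[E(k),X]\psi_t,\,a(k)\psi_t\ra\,dk .$$
Inserting (\ref{pull}), we obtain the exact formula
\be\label{exact}
\frac{d}{dt}\la X\ra_t=-2g^2\re\int_0^t\!\!\int_{\R^3}e^{-ir|k|}\,
\la e^{irH}[E(k),X]\psi_t,\;E(k)e^{irH}\psi_t\ra\,dk\,dr .
\ee
If $e^{irH}$ is replaced by $e^{irH_0}$ in its two occurrences, the factors $e^{irH_{\rm ph}}$
cancel, and by (\ref{Lambda}) the right hand side becomes $-g^2\int_0^t\la\Lambda(r)X\ra_t\,dr$.

To estimate the error, set $U=e^{irH}$ and $U_0=e^{irH_0}$. If $T$ and $T^{\star}$ are bounded
from $\cD$ to $\cH_{\rm tot}$, with norms at most $M$, then for $\chi\in\cD$, by (\ref{basic}),
\be\label{swap}
\begin{split}
|\la U\chi,TU\psi_t\ra-\la U_0\chi,TU_0\psi_t\ra|
&=|\la(U-U_0)\chi,TU\psi_t\ra+\la T^{\star}U_0\chi,(U-U_0)\psi_t\ra|\\
&\le C\,gr\,M\|\chi\|_{\cD}.
\end{split}
\ee
Take $T=E(k)$ and $\chi=[E(k),X]\psi_t$. By (\ref{kappa}), the last bound is at most
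$Cgr\,\kappa(k)^2\|X\|$, which gives the first estimate of $R(t)$.

In the case (\ref{dipol}), we integrate in $k$ first. The inner integral in (\ref{exact}) equals
$$\sum_{j,l}\Big(\int_{\R^3}e^{-ir|k|}f_j(k)\cdot f_l(k)\,dk\Big)\,\la U[D_l,X]\psi_t,\,D_jU\psi_t\ra .$$
We use (\ref{dec2}), and (\ref{swap}) with $T=D_j$ and $\chi=[D_l,X]\psi_t$, for which
$\|\chi\|_{\cD}\le C\|X\|$. This gives
$$|R(t)|\le Cg^3\|X\|\int_0^\infty r(1+r)^{-4}\,dr\le Cg^3\|X\| .$$
\fpr

\subsection{Proof of Theorem \ref{main}.}

The operator to be estimated is a self-adjoint element of $\cK$. It is therefore enough to
bound $\la X\ra_t-\la u,(G(g^2t)X)u\ra$ for unit vectors $u\in\cH_\lambda$, $\lambda\in\Sinf$.

{\it Point i).} By (\ref{basic}), $\|\psi_t-e^{-it\lambda}\psi_0\|\le Cgt$, so that
$|\la X\ra_t-\la u,Xu\ra|\le Cgt\|X\|$. Also $\|G(g^2t)X-X\|\le g^2t\|\cL X\|$. The error is
thus at most $Cgt\|X\|\le Cg(1+t^2)\|X\|$.

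{\it Point ii).} Let $Z=Z^{\star}\in\cK$. By Lemmas \ref{decay} and \ref{energy}, replacing
$\Lambda(r)Z$ by $\PK(\Lambda(r)Z)$ changes its expectation by at most $Cg(1+r)^{-4}\|Z\|$. We
make this replacement in Proposition \ref{master}, and extend the integral to $r=\infty$ by
Lemma \ref{decay}. The result is
\be\label{closed}
\Big|\frac{d}{ds}\la Z\ra_s+g^2\la\cL Z\ra_s\Big|\le C\big(g^3+g^2(1+s)^{-3}\big)\|Z\|,\qquad s\ge0 .
\ee
Write $X=\la u_0,Xu_0\ra P+X'$. The estimate holds for $P$, since $G(g^2t)P=P$ and
$|1-\la P\ra_t|\le Cg$ by Lemma \ref{energy} applied to the identity. For $X'$, set
$Z_s=G(g^2(t-s))X'$. Then $dZ_s/ds=g^2\cL Z_s$, and
$\|Z_s\|\le Ce^{-\pi\gamma g^2(t-s)}\|X\|$ by Theorem \ref{semigroup}. Hence, by (\ref{closed}),
\begin{align*}
|\la X'\ra_t-\la u,(G(g^2t)X')u\ra|&=\Big|\int_0^t\frac{d}{ds}\la Z_s\ra_s\,ds\Big|\\
&\le C\|X\|\int_0^te^{-\pi\gamma g^2(t-s)}\big(g^3+g^2(1+s)^{-3}\big)\,ds\ \le\ Cg\|X\| .
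\end{align*}
\fpr

{\bf Remark.} Without the infrared condition $\phi(0)=0$, Point ii) holds with $Cg|\ln g|$ in
place of $Cg$. Indeed, two integrations by parts give Lemma \ref{decay} with the exponent $2$
instead of $4$, which is enough for Section 3. In (\ref{swap}), the factor $gr$ can be replaced
by $\min(1,gr)$. The right hand side of (\ref{closed}) then becomes
$C(g^3|\ln g|+g^2(1+s)^{-1})\|Z\|$. One concludes as above, using $(1+s)^{-1}\le g$ for $s\ge1/g$.

\section{Rabi cycle.}

{\it Proof of Theorem \ref{rabi}.} In Proposition \ref{master}, we replace $\psi_t$ by its free
evolution $e^{-itH_0}\psi_0$ in the integral. By (\ref{basic}), this adds an error at most
$Cg^3t^2\|X\|$. The proposition holds for every unit vector of $\Hinf$, so polarization gives
$$\Big|F'(t)+g^2e^{i\omega t}\int_0^t\ell(r)\,dr\Big|\le Cg^3t^2\|X\| .$$
Moreover $|\ell(r)|\le C(1+r)^{-4}\|X\|$ by Lemma \ref{decay}. The first estimate follows by
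integration over $[0,t]$, since $F(0)=\la v,Xu\ra=0$ and
$$\int_0^te^{i\omega s}\int_0^s\ell(r)\,dr\,ds=\frac1{i\omega}\int_0^t(e^{i\omega t}-e^{i\omega r})\,\ell(r)\,dr .$$
The second follows by integration over $[t,t+2\pi/|\omega|]$, where the function
$s\mapsto e^{i\omega s}\int_0^\infty\ell(r)\,dr$ has mean zero. \fpr

\appendix

\section{Standard photon estimates and identities.}

We prove Proposition \ref{standard}. Let $a(f)=\int\overline{f(k)}\cdot a(k)\,dk$ and let
$a^{\star}(f)$ be its adjoint. We use the canonical commutation relations and the usual bounds
(see \cite[Lemma I.6]{BFS})
$$\int_{\R^3}|k|\,\|a(k)\psi\|^2dk=\|H_{\rm ph}^{1/2}\psi\|^2,$$
$$\|a(f)\psi\|+\|a^{\star}(f)\psi\|\le C\,\|(1+|k|^{-1/2})f\|_{L^2}\,\|(H_{\rm ph}+1)^{1/2}\psi\| .$$

{\it Point i).} Let $f_{j,x}=e^{-ik\cdot x}f_j$ in the case (\ref{stand}), and $f_{j,x}=f_j$ in
the case (\ref{dipol}). Since $\sum_jk_jf_j(k)=0$, the symmetric form (\ref{Hint}) is that of
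the operator $\sum_j(a(f_{j,x})+a^{\star}(f_{j,x}))D_j$. The second bound above, used for each
fixed $x$, gives
$$\|\Hint\psi\|\le C\sum_j\|(H_{\rm ph}+1)^{1/2}D_j\psi\|\le C\|\psi\|_{\cD}.$$
For small $g$, the Kato-Rellich theorem \cite[Theorem X.12]{RS} shows that $H$ is self-adjoint
on $\cD$. Its graph norm is equivalent to that of $H_0$, uniformly in $g$, and is preserved by
$e^{itH}$. The last estimate in (\ref{basic}) comes from
$$e^{itH}-e^{itH_0}=ig\int_0^te^{i(t-s)H}\Hint\,e^{isH_0}\,ds .$$

{\it Point ii).} Let $f$ be transverse, bounded and compactly supported, and set
$E(f)=\int\overline{f(k)}\cdot E(k)\,dk$. The commutation relations give
$$\la H\chi,a(f)\psi\ra-\la a^{\star}(f)\chi,H\psi\ra=-\la\chi,\,(a(|k|f)+gE(f))\psi\ra$$
for smooth vectors with finitely many photons. By continuity, this holds for all
$\chi,\psi\in\cD$. With $f^r=e^{ir|k|}f$, it follows that
$$\frac{d}{dr}\la e^{irH}\chi,\,a(f^r)e^{irH}\psi_t\ra=ig\,\la e^{irH}\chi,\,E(f^r)e^{irH}\psi_t\ra .$$
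The function being differentiated vanishes at $r=t$, because $e^{itH}\psi_t=\Psi_0\otimes u$.
Integrating over $[0,t]$, we find
$$a(f)\psi_t=-ig\int_0^te^{-irH}E(f^r)\,e^{irH}\psi_t\,dr .$$
Since $f$ is arbitrary and both sides of (\ref{pull}) are transverse, (\ref{pull}) follows. \fpr

\end{document}
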